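\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Conformal prescription of the Hodge--de~Rham spectrum:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\noindent\textsc{Résumé.---}
Nous donnons une preuve courte du théorème de P.~Jammes sur la
prescription conforme du volume et d'un nombre fini de valeurs propres
du laplacien de Hodge--de~Rham. Elle repose sur une seule estimation,
appliquée d'abord dans une boule, puis sur la variété entière.

\medskip
\noindent\textsc{Abstract.---}
By a theorem of P.~Jammes, every conformal class on a closed manifold of
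dimension $n\geq5$ contains a metric with given volume and with finitely
many given simple eigenvalues on coexact $p$-forms,
$1\leq p\leq(n-3)/2$. We derive this theorem from a single estimate,
applied first inside a ball and then on the whole manifold. The only
outside tools are textbook Hodge theory, the Sobolev embedding and
extension theorems, and Brouwer's fixed point theorem.

\medskip
\noindent Keywords: Hodge Laplacian, coexact forms, inverse eigenvalue
problem, conformal class.

\noindent MSC2020: 58J50, 58C40, 53C18.\par}

\section{Introduction}

In dimension at least three, finitely many eigenvalues of the Laplacian
on functions can be chosen at will by varying the metric
(Y.~Colin de Verdière \cite{cdv87}), even if the volume is imposed as well
(J.~Lohkamp \cite{lo96}). P.~Guérini \cite{gu04} obtained the analogue for
simple eigenvalues on differential forms. Fixing the conformal class
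destroys this freedom for functions, whose eigenvalues are then bounded
above in terms of the volume \cite{esi86,ko93}. P.~Jammes \cite{ja08}
discovered that it survives for forms of most degrees.

The aim of this note is a short proof of his theorem. The original
argument creates a small eigenvalue on a sphere, and shows that it is the
only one by McGowan's covering lemma \cite{mc93} and a reduction to a
one-dimensional problem. It then joins such spheres to the manifold by
thin handles, which must be realised conformally. This step relies on the
convergence theorem of C.~Anné and B.~Colbois \cite{ac95} and on the
large eigenvalues of B.~Colbois and A.~El~Soufi \cite{ces06}. None of
these results is needed below. We solve the problem on a disjoint union
of balls in the manifold, and shrink everything else.

We first fix the notation. Throughout, $n=2k+3$ or $n=2k+4$ with
$k\geq1$. Let $(X,g)$ be a compact oriented Riemannian $n$-manifold, which
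may be disconnected and may have a boundary. Forms are smooth up to the
boundary, and the Laplacian $\Delta=\de\delta+\delta\de$ carries the
absolute boundary conditions. Its eigenvalues on coexact $p$-forms,
repeated according to multiplicity, are written
\begin{equation}
0<\mu_{p,1}(X,g)\leq\mu_{p,2}(X,g)\leq\cdots.
\end{equation}
We write $\sigma_{p,1}(X,g)\leq\sigma_{p,2}(X,g)\leq\cdots$ for the
eigenvalues on coclosed $p$-forms. This is the same list preceded by
$b_p(X)$ zeros, where $b_p(X)$ is the Betti number.

\begin{theorem}[Jammes \cite{ja08}]\label{th}
Let $C$ be a conformal class on a closed, connected, orientable
$n$-manifold $M$. Fix $V_0>0$, an integer $N\geq1$, numbers
$0<\nu_{p,1}<\cdots<\nu_{p,N}$ for each $1\leq p\leq k$, and
$\Lambda>\max_{p,i}\nu_{p,i}$. Then some metric $g\in C$ satisfies
\begin{itemize}
\item $\mu_{p,i}(M,g)=\nu_{p,i}$ for $1\leq p\leq k$ and $1\leq i\leq N$;
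\item $\mu_{k+1,1}(M,g)>\Lambda$;
\item $\Vol(M,g)=V_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The range of degrees cannot be enlarged. On a conformal class,
$\mu_{0,1}\Vol^{2/n}$ is bounded above \cite{esi86} and
$\mu_{k+1,1}\Vol^{2/n}$ is bounded away from zero \cite{ja07}. The higher
degrees are given by the duality $\mu_{p,i}=\mu_{n-p-1,i}$.
\end{remark}

All the analysis is contained in one lemma. Let $U$ be a compact domain
with smooth boundary in the interior of $X$, not necessarily connected.
For $0<\eps<1$, choose a smooth function $h_\eps:X\to[\eps,1]$ which equals
$1$ on $U$, and equals $\eps$ on $X\setminus U$ except in a collar of volume
$O(\eps^{n^2})$. These conditions do not depend on the metric. We say that
$(h_\eps)$ \emph{shrinks $X$ to $U$}.

\begin{lemma}\label{shrink}
Let $(h_\eps)$ shrink $X$ to $U$, and put $g_\eps=h_\eps^2g$. Let
$1\leq p\leq k+1$, and suppose that every closed $p$-form on $X$ is exact on
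$U$. Then, as $\eps\to0$, we have $\Vol(X,g_\eps)\to\Vol(U,g)$ and, for each
$i\geq1$,
\begin{enumerate}
\item[\rm(a)] $\liminf\mu_{p,i}(X,g_\eps)\geq\sigma_{p,i}(U,g)$;
\item[\rm(b)] $\lim\mu_{p,i}(X,g_\eps)=\sigma_{p,i}(U,g)$ if $p\leq k$.
\end{enumerate}
\end{lemma}

\begin{remark}
Shrinking the complement of a domain is an idea of Colin de Verdière
\cite{cdv86}. The work closest to ours is \cite{ja11}, where Jammes extends
it to forms (see also \cite{ja12}) and observes that this simplifies the
construction of small eigenvalues in \cite{ja08}. For closed $X$, he obtains
the limit (b) along a suitable sequence of metrics, for any domain and with
convergence of eigenspaces. His proof passes through discontinuous metrics,
a splitting of the exact forms into three subspaces, and two perturbation
lemmas of \cite{cdv86}. We replace these steps by the inequality
\eqref{key}, which comes from one explicit choice of primitive. It applies
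directly to smooth metrics, and it covers both the degree $k+1$ and
manifolds with boundary. The latter case lets us use the lemma inside a
ball.
\end{remark}

\begin{remark}
Three other ideas are borrowed. The tube $S^p\times B^{n-p}$ and the
rescaling in \S\ref{s:ball} come from \cite{ja08}. Correcting a primitive by
an exact form is also the mechanism of \cite{mc93}. The fixed point step in
\S\ref{s:presc} is the stability argument of \cite{cdv86}, as used in
\cite{gu04,ja08}.
\end{remark}

\section{Small and large eigenvalues in a conformal class}

\subsection{Hodge theory and quasi-isometries}

We use two standard facts of Hodge theory on a compact manifold $X$ with
or without boundary (see \cite[Ch.~5, \S\S8--9]{ta96}). Here $\|\cdot\|_g$ is
the $L^2$ norm and $H^s$ is the Sobolev space of order $s$.

\begin{enumerate}
\item[(H1)] For $p\geq1$ there is a linear operator
$K_X:\Omega^p(X)\to\Omega^{p-1}(X)$, bounded from $H^s$ to $H^{s+1}$ for
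$s=0,1$, such that $\de K_X$ is the orthogonal projection onto the exact
forms. (It is $\delta G$, where $G$ is the Green operator.)
\item[(H2)] The orthogonal complement of the exact $p$-forms in $L^2$ has an
orthonormal basis of smooth forms $\varphi_1,\varphi_2,\ldots$ such that
$\langle\de\varphi_i,\de\omega\rangle=\sigma_{p,i}\langle\varphi_i,\omega\rangle$
for all $\omega\in\Omega^p(X)$.
\end{enumerate}

Let $[\omega]_g=\inf_{\de\theta=0}\|\omega+\theta\|_g$ be the distance from
$\omega$ to the closed forms. The min-max principle on the orthogonal
complement of the closed forms reads
\begin{equation}\label{minmax}
\mu_{p,i}(X,g)=\inf_F\ \sup_{\omega\in F\setminus\{0\}}
\frac{\|\de\omega\|_g^2}{[\omega]_g^2},
\end{equation}
where $F$ runs over the $i$-dimensional subspaces of $\Omega^p(X)$ that
contain no nonzero closed form. This formulation is due to J.~Cheeger and
J.~Dodziuk \cite{do82}.

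If $\tau^{-1}g\leq g'\leq\tau g$, the squared norms of a $q$-form for $g$ and
$g'$ differ by a factor at most $\tau^{q+n/2}$. So \eqref{minmax} gives
Dodziuk's comparison
\begin{equation}\label{qi}
\tau^{-3n}\mu_{p,i}(X,g)\leq\mu_{p,i}(X,g')\leq\tau^{3n}\mu_{p,i}(X,g),
\end{equation}
and the volumes differ by a factor at most $\tau^{n/2}$. Finally, multiplying
$g$ by a constant $a>0$ divides the eigenvalues by $a$ and multiplies the
volume by $a^{n/2}$.

\subsection{Convergence to the spectrum of a domain}

\begin{proof}[Proof of Lemma~\ref{shrink}]
Write $\|\cdot\|_U$ for the $L^2$ norm on $U$, where $g_\eps=g$. Sobolev norms,
pointwise norms and integrals refer to $g$, and $c$ denotes various constants
independent of $\eps$ and $\omega$. For a $q$-form $\omega$ we have
$\|\omega\|_{g_\eps}^2=\int_Xh_\eps^{n-2q}|\omega|^2$. The choice of $h_\eps$
gives
\begin{equation}\label{small}
\int_{X\setminus U}h_\eps^r\leq c\,\eps^r\qquad(0\leq r\leq n^2),
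\end{equation}
and the case $r=n$ is the statement about the volume.

For $\omega\in\Omega^p(X)$, let $\pi\omega=\omega|_U-\de K_U(\omega|_U)$ be the
component of $\omega|_U$ orthogonal to the exact forms of $U$. By hypothesis,
$\pi$ vanishes on the closed forms of $X$. We claim that
\begin{equation}\label{key}
\|\pi\omega\|_U^2\ \leq\ [\omega]_{g_\eps}^2\ \leq\
\|\pi\omega\|_U^2+c\,\eps\,\|\de\omega\|_{g_\eps}^2 .
\end{equation}

The left inequality holds because, for every closed $\theta$,
\[
\|\omega+\theta\|_{g_\eps}\geq\|\omega+\theta\|_U
\geq\|\pi(\omega+\theta)\|_U=\|\pi\omega\|_U .
\]
For the right one, set
\[
\alpha=K_X\de\omega,\qquad\beta=K_U(\alpha|_U),\qquad\psi=\alpha-\de\tilde\beta,
\]
where $\tilde\beta$ is a smooth extension of $\beta$ to $X$ with
$\|\tilde\beta\|_{H^2(X)}\leq c\|\beta\|_{H^2(U)}$ (see \cite{se64}). The forms
$\alpha-\omega$ and $\psi-\omega$ are closed, so $\psi|_U=\pi\alpha=\pi\omega$
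and
\[
[\omega]_{g_\eps}^2\leq\|\psi\|_{g_\eps}^2
=\|\pi\omega\|_U^2+\int_{X\setminus U}h_\eps^{n-2p}|\psi|^2 .
\]
By (H1), $\|\psi\|_{H^1(X)}\leq c\|\alpha\|_{H^1(X)}\leq c\|\de\omega\|_g$.
Hölder's inequality, \eqref{small} and the embedding
$H^1\subset L^{2n/(n-2)}$ then give
\[
\int_{X\setminus U}h_\eps^{n-2p}|\psi|^2
\leq\Bigl(\int_{X\setminus U}h_\eps^{(n-2p)n/2}\Bigr)^{2/n}
\|\psi\|_{L^{2n/(n-2)}}^2
\leq c\,\eps^{n-2p}\|\de\omega\|_g^2 .
\]
Since $n-2p\geq1$ and $\eps\leq h_\eps\leq1$, we have
$\eps^{n-2p}\leq\eps h_\eps^{n-2p-1}\leq\eps h_\eps^{n-2p-2}$. Hence
$\eps^{n-2p}\|\de\omega\|_g^2\leq\eps\|\de\omega\|_{g_\eps}^2$, which proves
\eqref{key}.

Now let $\varphi_1,\varphi_2,\ldots$ be the basis (H2) for $U$, and put
$\sigma=\sigma_{p,i}(U,g)$.

\smallskip
(a) We may assume $\sigma>0$. Each space $F$ in \eqref{minmax} contains some
$\omega\neq0$ with $\pi\omega$ orthogonal to $\varphi_1,\ldots,\varphi_{i-1}$.
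For this form,
\[
\sigma\|\pi\omega\|_U^2\leq\|\de\pi\omega\|_U^2=\|\de\omega\|_U^2
\leq\|\de\omega\|_{g_\eps}^2 .
\]
Thus $[\omega]_{g_\eps}^2\leq(\sigma^{-1}+c\eps)\|\de\omega\|_{g_\eps}^2$ by
\eqref{key}, and $\mu_{p,i}(X,g_\eps)\geq(\sigma^{-1}+c\eps)^{-1}$.

\smallskip
(b) Let $F$ be spanned by fixed smooth extensions of
$\varphi_1,\ldots,\varphi_i$ to $X$. For $\omega\in F$ we have
$\pi\omega=\omega|_U$, so $[\omega]_{g_\eps}\geq\|\omega\|_U$ by \eqref{key}. In
particular, $F$ contains no nonzero closed form. As $\|\cdot\|_U$ is a norm on
the finite-dimensional space $F$, we also have
$\sup_X|\de\omega|\leq c\|\omega\|_U$. If $p\leq k$ then $n-2p-2\geq1$, and
\eqref{small} gives
\[
\|\de\omega\|_{g_\eps}^2
=\|\de\omega\|_U^2+\int_{X\setminus U}h_\eps^{n-2p-2}|\de\omega|^2
\leq(\sigma+c\eps)\|\omega\|_U^2 .
\]
Hence $\mu_{p,i}(X,g_\eps)\leq\sigma+c\eps$. Together with (a), this proves (b).
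\end{proof}

\subsection{Construction of one eigenvalue on a ball}\label{s:ball}

\begin{lemma}\label{ball}
Let $g$ be a metric on a closed $n$-ball $B$, let $1\leq p\leq k$, and let
$\nu,\Lambda,v>0$. There is a metric conformal to $g$ for which
$\Vol(B)<v$, $\mu_{p,1}(B)=\nu$, $\mu_{p,2}(B)>\Lambda$, and
$\mu_{q,1}(B)>\Lambda$ for all $q\neq p$ with $1\leq q\leq k+1$.
\end{lemma}

\begin{proof}
Embed a tube $T\simeq S^p\times B^{n-p}$ in the interior of $B$, and shrink $B$
to $T$. Closed forms of positive degree on $B$ are exact, so
Lemma~\ref{shrink} applies. We have $b_p(T)=1$, and $b_q(T)=0$ for the other
$q\geq1$. Therefore $a_\eps=\mu_{p,1}(B,g_\eps)/\nu$ tends to $0$, while the
other eigenvalues in the statement stay away from $0$ and the volume stays
bounded. The metric $a_\eps g_\eps$ has $\mu_{p,1}=\nu$, its other eigenvalues
tend to infinity, and its volume tends to $0$.
\end{proof}

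\subsection{Control of the volume}\label{s:vol}

We now solve the problem on a union of balls of $M$. Fix $g_0\in C$ and a
coordinate patch on which $g_0$ is uniformly equivalent to the Euclidean
metric. By \eqref{qi} and scale invariance, there is $\kappa>0$ such that every
closed Euclidean ball $B$ in the patch satisfies
\begin{equation}\label{kappa}
\mu_{q,1}(B,g_0)\Vol(B,g_0)^{2/n}\geq\kappa\qquad(1\leq q\leq k+1).
\end{equation}

Choose disjoint closed balls $B_{p,i}$ in the patch, for $1\leq p\leq k$ and
$1\leq i\leq N$. Give $B_{p,i}$ the metric of Lemma~\ref{ball} with degree $p$,
$\nu=\nu_{p,i}$ and $v=V_0/(kN)$. Their total volume is $V_0-w$ for some $w>0$.

To supply the missing volume, choose $m$ more closed Euclidean balls in the
patch, disjoint from each other and from the $B_{p,i}$. On each of them,
multiply $g_0$ by the constant that makes the volume $w/m$. By \eqref{kappa},
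their eigenvalues $\mu_{q,1}$ are at least $\kappa(m/w)^{2/n}$. We fix $m$ so
large that this exceeds $\Lambda$.

Let $U$ be the union of all $kN+m$ balls. It carries a metric conformal to
$g_0$, of volume $V_0$, and its spectrum is the union of the spectra of the
balls. So the eigenvalues of $U$ in $(0,\Lambda]$ on coexact $p$-forms are
exactly $\nu_{p,1},\ldots,\nu_{p,N}$ for $1\leq p\leq k$, and there are none for
$p=k+1$.

\subsection{Stability and conformal prescription}\label{s:presc}

\begin{proof}[Proof of Theorem~\ref{th}]
Let $x=(V,(\xi_{p,i}))\in\mathbb R^{1+kN}$ be close to
$x_0=(V_0,(\nu_{p,i}))$. Multiply the metric of $B_{p,i}$ by
$\nu_{p,i}/\xi_{p,i}$, and the metrics of the other $m$ balls by the common
constant that makes the total volume $V$. In this way each ball $B$ receives a
factor $e^{t_B(x)}$, where $t_B$ is continuous and $t_B(x_0)=0$.

Write the metric of \S\ref{s:vol} as the restriction to $U$ of $e^ug_0$, with
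$u\in C^\infty(M)$. Choose $\chi_B\in C^\infty(M)$ equal to $1$ on $B$ and to
$0$ on the other balls, and set
\[
g_x=\exp\Bigl(u+\sum_Bt_B(x)\chi_B\Bigr)g_0\in C .
\]
The inequalities $\nu_{p,1}<\cdots<\nu_{p,N}<\Lambda$ are strict, as are the
lower bounds for the other eigenvalues of $U$. So for all $x$ in a small closed
ball $Q$ centred at $x_0$,
\[
\Vol(U,g_x)=V,\qquad\mu_{p,i}(U,g_x)=\xi_{p,i},\qquad
\mu_{k+1,1}(U,g_x)>\Lambda .
\]

Fix one family $(h_\eps)$ that shrinks $M$ to $U$, and define
\[
\Phi_\eps(x)=\Bigl(\Vol(M,h_\eps^2g_x),\
\bigl(\mu_{p,i}(M,h_\eps^2g_x)\bigr)_{1\leq p\leq k,\,1\leq i\leq N}\Bigr).
\]
Since $b_p(U)=0$ for $p\geq1$, Lemma~\ref{shrink} applies, with
$\sigma_{p,i}(U)=\mu_{p,i}(U)$. For each $x\in Q$ it gives
\[
\lim_{\eps\to0}\Phi_\eps(x)=x,\qquad
\liminf_{\eps\to0}\mu_{k+1,1}(M,h_\eps^2g_x)>\Lambda .
\]
The ratio of $h_\eps^2g_x$ to $h_\eps^2g_y$ does not depend on $\eps$, and it
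tends uniformly to $1$ as $y\to x$. By \eqref{qi}, the logarithms of the volume
and of the eigenvalues of $h_\eps^2g_x$ are therefore equicontinuous functions
of $x$. As $Q$ is compact, we can choose a single $\eps$ such that, for all
$x\in Q$, the distance $|\Phi_\eps(x)-x|$ is at most the radius of $Q$ and
$\mu_{k+1,1}(M,h_\eps^2g_x)>\Lambda$.

The continuous map $x\mapsto x_0+x-\Phi_\eps(x)$ then sends $Q$ into itself. By
Brouwer's theorem it has a fixed point $x$, which means that
$\Phi_\eps(x)=x_0$. The smooth metric $g=h_\eps^2g_x\in C$ has all the required
properties.
\end{proof}

\begin{remark}
The proof never uses that $\partial M$ is empty. Theorem~\ref{th} therefore
also holds on compact manifolds with boundary, under the absolute boundary
conditions.
\end{remark}

\begin{thebibliography}{CdV87}
\small

\bibitem[AC95]{ac95}
\textsc{C.~Anné} and \textsc{B.~Colbois}, Spectre du laplacien agissant sur les
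$p$-formes différentielles et écrasement d'anses, \emph{Math. Ann.} 303 (1995),
545--573.

\bibitem[CdV86]{cdv86}
\textsc{Y.~Colin de Verdière}, Sur la multiplicité de la première valeur propre
non nulle du laplacien, \emph{Comment. Math. Helv.} 61 (1986), 254--270.

\bibitem[CdV87]{cdv87}
\textsc{Y.~Colin de Verdière}, Construction de laplaciens dont une partie finie
du spectre est donnée, \emph{Ann. Sci. École Norm. Sup.} 20 (1987), 599--615.

\bibitem[CES06]{ces06}
\textsc{B.~Colbois} and \textsc{A.~El~Soufi}, Eigenvalues of the Laplacian
acting on $p$-forms and metric conformal deformations, \emph{Proc. Amer. Math.
Soc.} 134 (2006), 715--721.

\bibitem[Do82]{do82}
\textsc{J.~Dodziuk}, Eigenvalues of the Laplacian on forms, \emph{Proc. Amer.
Math. Soc.} 85 (1982), 437--443.

\bibitem[ESI86]{esi86}
\textsc{A.~El~Soufi} and \textsc{S.~Ilias}, Immersions minimales, première
valeur propre du laplacien et volume conforme, \emph{Math. Ann.} 275 (1986),
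257--267.

\bibitem[Gu04]{gu04}
\textsc{P.~Guérini}, Prescription du spectre du laplacien de Hodge-de~Rham,
\emph{Ann. Sci. École Norm. Sup.} 37 (2004), 270--303.

\bibitem[Ja07]{ja07}
\textsc{P.~Jammes}, Minoration conforme du spectre du laplacien de
Hodge-de~Rham, \emph{Manuscripta Math.} 123 (2007), 15--23,
arXiv:math/0604591.

\bibitem[Ja08]{ja08}
\textsc{P.~Jammes}, Prescription du spectre du laplacien de Hodge-de~Rham dans
une classe conforme, \emph{Comment. Math. Helv.} 83 (2008), 521--537,
arXiv:math/0601738.

\bibitem[Ja11]{ja11}
\textsc{P.~Jammes}, Prescription de la multiplicité des valeurs propres du
laplacien de Hodge-de~Rham, \emph{Comment. Math. Helv.} 86 (2011), 967--984,
arXiv:0804.0104.

\bibitem[Ja12]{ja12}
\textsc{P.~Jammes}, Sur la multiplicité des valeurs propres du laplacien de
Witten, \emph{Trans. Amer. Math. Soc.} 364 (2012), 2825--2845,
arXiv:1003.5391.

\bibitem[Ko93]{ko93}
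\textsc{N.~Korevaar}, Upper bounds for eigenvalues of conformal metrics,
\emph{J. Differential Geom.} 37 (1993), 73--93.

\bibitem[Lo96]{lo96}
\textsc{J.~Lohkamp}, Discontinuity of geometric expansions, \emph{Comment.
Math. Helv.} 71 (1996), 213--228.

\bibitem[Mc93]{mc93}
\textsc{J.~McGowan}, The $p$-spectrum of the Laplacian on compact hyperbolic
three manifolds, \emph{Math. Ann.} 297 (1993), 725--745.

\bibitem[Se64]{se64}
\textsc{R.~T.~Seeley}, Extension of $C^\infty$ functions defined in a half
space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem[Ta96]{ta96}
\textsc{M.~E.~Taylor}, \emph{Partial Differential Equations I: Basic Theory},
Applied Mathematical Sciences 115, Springer, 1996.

\end{thebibliography}
\end{document}
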